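\documentclass[oneside,letterpaper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\maslov}{\mathrm i_{\mathrm{maslov}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\iip}[2]{\langle#1,#2\rangle}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{assum}[teo]{Assumption}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}

\title[The Index Theorem by Broken Solutions]
{The Index Theorem for Non Convex Hamiltonian Systems by Broken Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a linear Hamiltonian system with a Lagrangian initial condition,
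whose Hessian in the momenta is invertible but possibly indefinite. The index
theorem of Piccione and Tausk expresses, in terms of the Maslov index, the
Morse index of the index form on the variations that solve the system along a
maximal negative distribution. We give a short proof of this theorem under its
original hypotheses. We subdivide the interval, remove a subspace on which the
index form is negative definite, and count the index of the remainder in two
ways. The analysis reduces to one inequality on short intervals and to the Riesz
representation theorem. No compact or Fredholm operators are used, and the
system is never perturbed. The same count proves the later and stronger form of
the theorem, which makes no assumption on the reduced system.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Morse Index Theorem identifies the index of a Riemannian geodesic with the
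number of its conjugate points. The classical proof (see \cite{M}) replaces the
space of all variations by a finite dimensional space of broken Jacobi fields.
The purpose of this paper is to show that broken solutions also give a short
proof of the index theorem for indefinite metrics and for non convex Hamiltonian
systems.

Let us recall the history of that theorem. For convex systems, Duistermaat
\cite{Duis} related the Morse index to the Maslov index \cite{Ar} of a curve of
Lagrangian subspaces. Without convexity the index form $I$ has infinite index
and focal instants may accumulate, but the Maslov index remains defined; it was
brought into semi-Riemannian geometry by Helfer \cite{Hel}. After the stationary
Lorentzian case had been settled in \cite{GMPT}, Piccione and Tausk
\cite[Theorem~2.7.10]{PT1} proved the formula
\begin{equation}\label{eq:intro}
n_-(I\vert_{\mathcal K})=n_-\big(B(a)^{-1}\vert_P\big)+\maslov .
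\end{equation}
Here $n_-$ denotes the index of a form, $B$ is the Hessian of the Hamiltonian in
the momenta, and $P$ is the space of admissible initial positions. The space
$\mathcal K$ consists of the variations that solve the system in the directions
of a maximal negative distribution $\mathcal D$. The theorem assumes that a
\emph{reduced system}, which governs the space $\mathcal S$ of
$\mathcal D$-valued variations, has no focal instants. In \cite{PT2} the same
authors removed this assumption by subtracting the coindex
$n_+(I\vert_{\mathcal S})$ from the left side of \eqref{eq:intro}.

Both proofs follow the index of $I$ on a moving infinite dimensional space
$\mathcal K_t$ as the final instant $t$ varies. In \cite{PT1} one has to show
that $I\vert_{\mathcal K_t}$ is a compact perturbation of a positive
isomorphism, that $\mathcal K_t$ complements $\mathcal S_t$ (by a Fredholm
argument), and that $\mathcal K_t$ is differentiable in $t$. One then
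differentiates the form on its kernel to find the jumps of the index, and
removes degenerate focal instants by transversality and approximation. The other
proofs known to us \cite{PPT,GPP} pass through the spectral flow of a path of
Fredholm operators, and return to $\mathcal K$ by the theory of commensurable
subspaces. Related theorems, stated for the spectral flow itself, are proved in
\cite{MPP,Wat,Zhu}.

Our argument needs none of these steps. Let $k$ be the index of $B$, and divide
the interval into $N$ short pieces. The form $I$ is negative definite on the
space $\mathcal S_0$ of elements of $\mathcal S$ that vanish at the nodes. We
compute the index of $I$ on the $I$-orthogonal space
$\mathcal E=\mathcal S_0^\perp$ twice. On the one hand, $\mathcal E$ is the
orthogonal sum of a positive definite subspace and of the space of broken
solutions, whose index is the right side of \eqref{eq:intro} plus $(N-1)k$. On
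the other hand, $\mathcal E$ is the orthogonal sum of $\mathcal K$ and of the
negative definite space $\mathcal S\cap\mathcal E$, whose dimension is $(N-1)k$.
The two terms $(N-1)k$ cancel. Only a finite dimensional form is ever deformed,
and only its continuity is used, so the structure of the set of focal instants
plays no role. Apart from linear algebra and elementary facts on linear
differential equations and on $H^1$ functions, we use just the Riesz
representation theorem and the expression of the Maslov index in local
coordinates.

Several ingredients are borrowed. Broken solutions are due to Morse, and a
finite dimensional reduction for non convex periodic problems is used in
\cite{CZ}. That the index of a finite dimensional generating form measures a
Maslov index, without any convexity, is known from the work of Viterbo
\cite{Vit}, Robbin and Salamon \cite{RS2} and Th\'eret \cite{Th}; see also
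\cite{Maz}. Proposition~\ref{thm:discrete} is an instance of this principle, and
we prove it in full. Its proof frees the final endpoint and adds an auxiliary
boundary form, a device used in infinite dimensions in \cite{PT2}.
Lemma~\ref{thm:algebra} is standard (compare \cite[Section~2]{PPT}). The
reflection along $\mathcal D$ in Lemma~\ref{thm:short} serves to define an
auxiliary positive metric in \cite{PT1,MPP}, and testing an indefinite form
against a reflected function is known in numerical analysis as $T$-coercivity
\cite{BCZ}. What we believe to be new is the double count on $\mathcal E$, which
connects the broken solutions directly with $\mathcal K$.

The paper has two further sections. In Subsections~\ref{sub:basic},
\ref{sub:maslov} and \ref{sub:indexform} we recall the objects that enter the
statement. The proof occupies the next three subsections: \ref{sub:lemmas}
contains two lemmas, \ref{sub:broken} computes the index on the broken
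solutions, and \ref{sub:indextheorem} carries out the double count and ends with
the Index Theorem~\ref{thm:index}. In Section~\ref{sec:hamiltonian} we read off
the statements for symplectic manifolds and for semi-Riemannian geodesics.

\section{Symplectic Differential Systems}\label{sec:symplectic}

We identify $\R^n$ with its dual by the Euclidean product $\iip\cdot\cdot$. A
star denotes transposition, and a symmetric matrix $T$ is also regarded as the
form $T(x,y)=\iip{Tx}{y}$. The symbol $\Vert\cdot\Vert$ denotes the $L^2$ norm.

Let $Q$ be a symmetric bilinear form on a real vector space $V$. Its
\emph{index} $n_-(Q)$ is the supremum of the dimensions of its negative definite
subspaces, and its \emph{coindex} is $n_+(Q)=n_-(-Q)$. In finite dimensions we
put $\sgn Q=n_+(Q)-n_-(Q)$. We write $W^\perp$ for the $Q$-orthogonal space of
$W\subset V$, and call $Q$ \emph{nondegenerate} if its kernel $V^\perp$ is zero.
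We use the following facts freely. The index and the coindex are additive over
orthogonal direct sums, by Sylvester's law applied to finite dimensional
subspaces. If $W$ is finite dimensional and $Q\vert_W$ is nondegenerate, then
$V=W\oplus W^\perp$. In finite dimensions, the nondegenerate forms make up an
open set on which the index is locally constant.

\subsection{Basic definitions}\label{sub:basic}
The setting and the terminology are those of \cite{PT1}.

\begin{defin}
A \emph{symplectic differential system} in $\R^n$ is a system
\begin{equation}\label{eq:system}
\begin{pmatrix}v\\ \alpha\end{pmatrix}'=X\begin{pmatrix}v\\ \alpha\end{pmatrix},
\qquad X=\begin{pmatrix}A&B\\ C&-A^*\end{pmatrix},
\end{equation}
on an interval $[a,b]$. The $n\times n$ matrices $A$ and $B$ are of class $C^1$,
$C$ is continuous, $B(t)$ and $C(t)$ are symmetric, and $B(t)$ is invertible.
\end{defin}

We put $G=B^{-1}$ and $k=n_-(G(t))$; this number does not depend on $t$. For a
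curve $v$ in $\R^n$ let $\alpha_v=G(v'-Av)$. We call $v$ a \emph{solution} if
$(v,\alpha_v)$ satisfies \eqref{eq:system}. The fundamental matrix $\Psi$, given
by $\Psi'=X\Psi$ and $\Psi(a)=\Id$, preserves the symplectic form
$\omega\big((v,\alpha),(w,\eta)\big)=\iip{\eta}{v}-\iip{\alpha}{w}$.

We fix a Lagrangian subspace $\ell_0$ of $\R^n\oplus\R^n$. It has the form
\[
\ell_0=\big\{(v,\alpha):v\in P,\ \iip{\alpha}{w}+S(v,w)=0
\text{ for all }w\in P\big\}
\]
for a unique subspace $P\subset\R^n$ and a unique symmetric form $S$ on $P$. Let
$\mathbb V$ be the $n$-dimensional space of solutions with
$(v(a),\alpha_v(a))\in\ell_0$. An instant $t\in\left]a,b\right]$ is \emph{focal}
if some non zero $v\in\mathbb V$ vanishes at $t$. The following hypothesis is in
force throughout.

\begin{assum}\label{thm:nondeg}
The form $G(a)$ is nondegenerate on $P$.
\end{assum}

\subsection{The Maslov index}\label{sub:maslov}
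Let $L_0=\{0\}\oplus\R^n$. The Lagrangians transverse to $L_0$ are the graphs
$L_T=\{(x,Tx):x\in\R^n\}$ of the symmetric matrices $T$, and every Lagrangian is
transverse to some $L_T$. On a Lagrangian $L$ transverse to $L_T$ consider the
symmetric form
\[
\beta_T(L)\big((v,\alpha),(w,\eta)\big)=\iip{\alpha-Tv}{w},
\]
whose kernel is $L\cap L_0$. If $L$ is identified with $\R^n$ by
$(v,\alpha)\mapsto\alpha-Tv$, then $\beta_T$ becomes the usual chart of the
Lagrangian Grassmannian associated with the pair $(L_0,L_T)$.

Let $l:[r,s]\to\{\text{Lagrangians}\}$ be a continuous curve with endpoints
transverse to $L_0$. Its Maslov index $\mu(l)$ is its intersection number with
the set of Lagrangians not transverse to $L_0$. As in \cite{PT1} and
\cite[Proposition~3.2]{PT2}, a crossing is positive when an eigenvalue of
$\beta_T$ increases through zero. By \cite[Theorem~2.3]{RS1}, read in the
coordinates $(\alpha-Tv,v)$, the index $\mu$ extends to a $\frac12\Z$-valued
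function on all continuous curves which is additive under concatenation and
equals the increment of $\frac12\sgn\beta_T$ on any curve that stays transverse
to $L_T$. Now
\[
\tfrac12\sgn\beta_T(L)=n_+(\beta_T(L))+\tfrac12\dim(L\cap L_0)-\tfrac n2,
\]
and the last two terms do not depend on $T$, so their increments telescope.
Hence, if $r=s_0<\dots<s_m=s$ and $l$ is transverse to $L_{T_i}$ on
$[s_{i-1},s_i]$, then
\begin{equation}\label{eq:charts}
\mu(l)=\sum_{i=1}^m\Big[n_+\big(\beta_{T_i}(l(s_i))\big)
-n_+\big(\beta_{T_i}(l(s_{i-1}))\big)\Big].
\end{equation}
Such a subdivision exists by compactness. We use nothing else about $\mu$, and
the reader may take \eqref{eq:charts} as its definition.

The pair $(X,\ell_0)$ determines the curve of Lagrangians
\[
\ell(t)=\Psi(t)\ell_0=\big\{(v(t),\alpha_v(t)):v\in\mathbb V\big\},
\]
and $t>a$ is focal exactly when $\ell(t)\cap L_0\ne\{0\}$.

\begin{defin}
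If $b$ is not focal, the \emph{Maslov index} of $(X,\ell_0)$ is
$\maslov(X,\ell_0)=\mu(\ell\vert_{[a+\varepsilon,b]})$, where $\varepsilon>0$ is
such that $\left]a,a+\varepsilon\right]$ contains no focal instant.
\end{defin}

The existence of such an $\varepsilon$ is part of Lemma~\ref{thm:initial} below.

\subsection{The index form and the reduced system}\label{sub:indexform}
For curves $v,w$ of Sobolev class $H^1$ on $[r,s]\subset[a,b]$ we set
\[
I_r^s(v,w)=\int_r^s\big[G(v'-Av,w'-Aw)+C(v,w)\big]\,\mathrm dt .
\]
If $v$ is a solution on $[r,s]$, the integrand equals $\iip{\alpha_v}{w}'$, so
that
\begin{equation}\label{eq:parts}
I_r^s(v,w)=\iip{\alpha_v(s)}{w(s)}-\iip{\alpha_v(r)}{w(r)}.
\end{equation}
The \emph{index form} of $(X,\ell_0)$ is the bounded symmetric form
\[
I(v,w)=I_a^b(v,w)-S(v(a),w(a))
\]
on the Hilbert space
$\mathcal H=\{v\in H^1([a,b];\R^n):v(a)\in P,\ v(b)=0\}$.

We fix a \emph{maximal negative distribution}, that is, a family
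$\{\mathcal D_t\}_{t\in[a,b]}$ of $k$-dimensional subspaces of $\R^n$ which has
a frame $Y_1,\dots,Y_k$ of class $C^2$ and is such that $G(t)$ is negative
definite on $\mathcal D_t$. It defines the spaces
\begin{align*}
\mathcal S=\big\{v\in\mathcal H:\;&v(a)=0,\ v(t)\in\mathcal D_t
\text{ for all }t\big\},\\
\mathcal K=\big\{v\in\mathcal H:\;&\iip{\alpha_v}{Y_i}\in H^1([a,b];\R)
\text{ and}\\
&\iip{\alpha_v}{Y_i}'=B(\alpha_v,\alpha_{Y_i})+C(v,Y_i),\ i=1,\dots,k\big\}.
\end{align*}
Consider the $k\times k$ matrices
\[
\mathcal B_{ij}=G(Y_i,Y_j),\qquad \mathcal C_{ij}=\iip{\alpha_{Y_j}}{Y_i},\qquad
\mathcal I_{ij}=B(\alpha_{Y_i},\alpha_{Y_j})+C(Y_i,Y_j),
\]
and let $\mathcal C_{\mathrm s}$ and $\mathcal C_{\mathrm a}$ be the symmetric
and antisymmetric parts of $\mathcal C$. The \emph{reduced system} is the
symplectic differential system in $\R^k$ with coefficients
\begin{equation}\label{eq:reduced}
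A_\red=-\mathcal B^{-1}\mathcal C_{\mathrm a},\qquad B_\red=\mathcal B^{-1},\qquad
C_\red=\mathcal I-\mathcal C_{\mathrm s}'
+\mathcal C_{\mathrm a}\mathcal B^{-1}\mathcal C_{\mathrm a},
\end{equation}
and with initial condition $f(a)=0$. Its index form $I_\red$ is defined on
$H^1_0([a,b];\R^k)$. The next lemma, also found in \cite{PT1}, only unwinds
these definitions.

\begin{lem}\label{thm:unwind}
We have $\mathcal K=\mathcal S^\perp$ with respect to $I$. The isomorphism
$f\mapsto\sum_if_iY_i$ from $H^1_0([a,b];\R^k)$ to $\mathcal S$ carries $I_\red$
to $I\vert_{\mathcal S}$.
\end{lem}
\begin{proof}
For $w=\sum_if_iY_i\in\mathcal S$ we have
$\alpha_w=\sum_i(f_i'GY_i+f_i\alpha_{Y_i})$, whence
\[
I(v,w)=\sum_i\int_a^b\Big[f_i'\iip{\alpha_v}{Y_i}
+f_i\big(B(\alpha_v,\alpha_{Y_i})+C(v,Y_i)\big)\Big]\mathrm dt .
\]
By the definition of weak derivative, this vanishes for all $f$ if and only if
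$v\in\mathcal K$. The integrands of $I(w,w)$ and of $I_\red(f,f)$ are,
respectively,
\[
\mathcal B(f',f')+2\iip{\mathcal Cf}{f'}+\mathcal I(f,f),\qquad
\mathcal B(f',f')+2\iip{\mathcal C_{\mathrm a}f}{f'}
+(\mathcal I-\mathcal C_{\mathrm s}')(f,f).
\]
They differ by the derivative of $\mathcal C_{\mathrm s}(f,f)$, a function that
vanishes at $a$ and $b$.
\end{proof}

\subsection{An index formula and an inequality}\label{sub:lemmas}
We begin the proof with a piece of linear algebra.

\begin{lem}\label{thm:algebra}
Let $Q$ be a nondegenerate symmetric form on a real vector space $V$, and let
$W\subset V$ be a finite dimensional subspace. Then
\[
n_-(Q)=n_-(Q\vert_{W^\perp})+\dim W-n_+(Q\vert_W).
\]
\end{lem}
\begin{proof}
Write $W=W_1\oplus Z$, where $Z$ is the kernel of $Q\vert_W$. Then $Q$ is
nondegenerate on $W_1$ and on $W_1^\perp\supset Z$, so there is a subspace
$Z'\subset W_1^\perp$ that $Q$ puts in duality with $Z$. In dual bases, the
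matrix of $Q$ on $Z\oplus Z'$ is
$\left(\begin{smallmatrix}0&\Id\\ \Id&*\end{smallmatrix}\right)$, which is
nondegenerate of index $\dim Z$. With $U=(W\oplus Z')^\perp$ we have the
orthogonal sums
\[
V=W_1\oplus(Z\oplus Z')\oplus U,\qquad W^\perp=Z\oplus U.
\]
Thus $n_-(Q)=n_-(Q\vert_{W_1})+\dim Z+n_-(Q\vert_{W^\perp})$, and the first two
terms on the right add up to $\dim W-n_+(Q\vert_W)$.
\end{proof}

Let $\pi(t):\R^n\to\mathcal D_t$ be the $G(t)$-orthogonal projection; it is of
class $C^1$ in $t$. The following is the only estimate that we need.

\begin{lem}\label{thm:short}
There are constants $c,\delta>0$ such that, if $[r,s]\subset[a,b]$ and
$0<s-r\le\delta$, then
\begin{equation}\label{eq:short}
I_r^s(v,v-2\pi v)\ge c\,\Vert v'\Vert^2\quad
\text{for all }v\in H^1_0([r,s];\R^n).
\end{equation}
On such an interval there is exactly one solution with prescribed values at $r$
and $s$.
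\end{lem}
\begin{proof}
Put $J=\Id-2\pi$. Since $\dim\mathcal D_t=n_-(G(t))$, the form $G(t)$ is
positive definite on the kernel of $\pi(t)$. By compactness of $[a,b]$ there is
$c>0$ with
\[
G(x,Jx)=G(x-\pi x,x-\pi x)-G(\pi x,\pi x)\ge2c\,|x|^2,\qquad x\in\R^n.
\]
As $(Jv)'=Jv'+J'v$, the integrand of $I_r^s(v,Jv)$ is at least
$2c|v'|^2-c_1(|v||v'|+|v|^2)$, where $c_1$ is independent of $r$, $s$ and $v$.
Moreover $\Vert v\Vert\le\delta\Vert v'\Vert$, because $v(r)=0$. So
\eqref{eq:short} holds as soon as $c_1(\delta+\delta^2)\le c$.

A solution with $v(r)=v(s)=0$ satisfies $I_r^s(v,Jv)=0$ by \eqref{eq:parts}, and
is therefore zero. Hence $v\mapsto(v(r),v(s))$ is an isomorphism from the
$2n$-dimensional space of solutions onto $\R^{2n}$.
\end{proof}

\subsection{Broken solutions}\label{sub:broken}
Fix an integer $N\ge(b-a)/\delta$. For $t\in\left]a,b\right]$ put $h=(t-a)/N$,
and call the points $t_j=a+jh$, $0\le j\le N$, the \emph{nodes}. A \emph{broken
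solution} on $[a,t]$ is a continuous curve $v$ with $v(a)\in P$ that is a
solution on each $[t_{j-1},t_j]$. By Lemma~\ref{thm:short}, the values
$x_j=v(t_j)$ identify the broken solutions on $[a,t]$, and those among them that
vanish at $t$, with the fixed spaces
\[
F=P\times(\R^n)^N,\qquad F_0=\{(x_0,\dots,x_N)\in F:x_N=0\}.
\]
Let $Q_t$ be the symmetric form $I_a^t(v,w)-S(v(a),w(a))$ on $F$, and let $q_t$
be its restriction to $F_0$. By \eqref{eq:parts},
\begin{equation}\label{eq:Qt}
Q_t(v,w)=\sum_{j=1}^N\Big[\iip{\alpha_v(t_j^-)}{w(t_j)}
-\iip{\alpha_v(t_{j-1}^+)}{w(t_{j-1})}\Big]-S(v(a),w(a)).
\end{equation}
The one-sided values of $\alpha_v$ are the unique solution of the linear system
\begin{equation}\label{eq:step}
\big(x_j,\alpha_v(t_j^-)\big)=\Phi_j\big(x_{j-1},\alpha_v(t_{j-1}^+)\big),
\qquad\Phi_j=\Psi(t_j)\Psi(t_{j-1})^{-1}.
\end{equation}
Consequently $Q_t$ depends continuously on $t\in\left]a,b\right]$.

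By \eqref{eq:Qt}, a broken solution $v$ is $Q_t$-orthogonal to $F_0$ if and only
if $\alpha_v$ has no jump at the interior nodes and
$(v(a),\alpha_v(a))\in\ell_0$. Regarding $\mathbb V$ as a subspace of $F$ by
restriction to $[a,t]$, we thus have
\begin{equation}\label{eq:perp}
F_0^\perp=\mathbb V,\qquad
Q_t(v,w)=\iip{\alpha_v(t)}{w(t)}\quad\text{for }v\in\mathbb V,\ w\in F.
\end{equation}
In particular the kernel of $q_t$ is $\mathbb V\cap F_0$, so $q_t$ is degenerate
exactly when $t$ is focal.

\begin{lem}\label{thm:initial}
Every $t>a$ close enough to $a$ is non focal and satisfies
\[
n_-(q_t)=(N-1)k+n_-(G(a)\vert_P).
\]
\end{lem}
\begin{proof}
As $t\to a$ we have $\Phi_j=\Id+hX(a)+o(h)$. In the variables $(v,h\alpha)$ the
matrix of $\Phi_j$ therefore tends to
$\left(\begin{smallmatrix}\Id&B(a)\\0&\Id\end{smallmatrix}\right)$. By
\eqref{eq:step}, for fixed $x\in F_0$ both $h\alpha_v(t_{j-1}^+)$ and
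$h\alpha_v(t_j^-)$ tend to $G(a)y_j$, where $y_j=x_j-x_{j-1}$. Hence
\eqref{eq:Qt} gives
\[
\lim_{t\to a}h\,q_t(x,x)=\sum_{j=1}^NG(a)(y_j,y_j).
\]
The right side is a nondegenerate form of index $Nk$ in $y\in(\R^n)^N$. Let
$\Delta$ be the space of all $(z,\dots,z)$ with $z$ in the $G(a)$-orthogonal
space of $P$. By Assumption~\ref{thm:nondeg}, the form is nondegenerate on
$\Delta$, with index $k-n_-(G(a)\vert_P)$. It is therefore nondegenerate, with
index $(N-1)k+n_-(G(a)\vert_P)$, on $\Delta^\perp=\{y:y_1+\dots+y_N\in P\}$.
Since $x\mapsto y$ is an isomorphism from $F_0$ onto $\Delta^\perp$, the same
holds for $\lim hq_t$, and so for $q_t$ when $t$ is close to $a$.
\end{proof}

\begin{prop}\label{thm:discrete}
If $b$ is not focal, then $q_b$ is nondegenerate and
\[
n_-(q_b)=(N-1)k+n_-(G(a)\vert_P)+\maslov(X,\ell_0).
\]
\end{prop}
\begin{proof}
Let $t$ range over a subinterval of $\left]a,b\right]$ on which $\ell$ is
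transverse to a fixed $L_T$, and consider on $F$ the continuous family of forms
\[
R_t(v,w)=Q_t(v,w)-T(v(t),w(t)).
\]
The added term vanishes if $w\in F_0$. By \eqref{eq:perp}, the $R_t$-orthogonal
space of $F_0$ is thus $\mathbb V$, and
\[
R_t(v,w)=\iip{\alpha_v(t)-Tv(t)}{w(t)}\quad\text{for }v\in\mathbb V,\ w\in F.
\]
This shows that the isomorphism $v\mapsto(v(t),\alpha_v(t))$ from $\mathbb V$ to
$\ell(t)$ carries $R_t\vert_{\mathbb V}$ to $\beta_T(\ell(t))$. It also shows
that the kernel of $R_t$, which lies in $\mathbb V$, is carried to
$\ell(t)\cap L_T=\{0\}$. So $R_t$ is nondegenerate, and the $R_t$-orthogonal
space of $\mathbb V$ is $F_0$. Lemma~\ref{thm:algebra}, with $W=\mathbb V$, gives
\[
n_-(R_t)=n_-(q_t)+n-n_+\big(\beta_T(\ell(t))\big).
\]
The left side is constant, by continuity and nondegeneracy. Hence $n_-(q_t)$ and
$n_+(\beta_T(\ell(t)))$ have the same increment over the subinterval. Adding
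these increments as in \eqref{eq:charts}, we get
$n_-(q_b)-n_-(q_{a+\varepsilon})=\maslov(X,\ell_0)$ for small $\varepsilon>0$.
Lemma~\ref{thm:initial} completes the proof.
\end{proof}

\subsection{The index theorem}\label{sub:indextheorem}
The double count requires no hypothesis on the reduced system, and it yields the
stronger formula of \cite{PT2}.

\begin{prop}\label{thm:count}
If $b$ is not focal, then $I$ is nondegenerate, the numbers
$n_-(I\vert_{\mathcal K})$ and $n_+(I\vert_{\mathcal S})$ are finite, and
\begin{equation}\label{eq:general}
n_-(I\vert_{\mathcal K})-n_+(I\vert_{\mathcal S})
=n_-(G(a)\vert_P)+\maslov(X,\ell_0).
\end{equation}
If in addition $I\vert_{\mathcal S}$ is nondegenerate, then
$\mathcal H=\mathcal K\oplus\mathcal S$.
\end{prop}
\begin{proof}
Take $t=b$ in Subsection~\ref{sub:broken}, so that $F_0\subset\mathcal H$ and
$I\vert_{F_0}=q_b$. Let $\mathcal H_0\subset\mathcal H$ consist of the curves
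that vanish at all the nodes, and put $\mathcal S_0=\mathcal S\cap\mathcal H_0$.
Then $\mathcal H=F_0\oplus\mathcal H_0$, and this sum is $I$-orthogonal by
\eqref{eq:parts}. Adding \eqref{eq:short} over the $N$ subintervals, we find
that every $v\in\mathcal H_0$ satisfies
\begin{equation}\label{eq:key}
I(v,v)-2I(v,\pi v)\ge c\,\Vert v'\Vert^2,\qquad\text{with }\pi v\in\mathcal S_0.
\end{equation}
For $v\in\mathcal S_0$ this reads $-I(v,v)\ge c\Vert v'\Vert^2$. So on the closed
subspace $\mathcal S_0$ the form $-I$ is an inner product equivalent to that of
$H^1$. The Riesz representation theorem, applied to the functionals
$I(u,\cdot)\vert_{\mathcal S_0}$ with $u\in\mathcal H$, gives
\[
\mathcal H=\mathcal S_0\oplus\mathcal E,\qquad\mathcal E=\mathcal S_0^\perp .
\]

\emph{First count.} Since $F_0\subset\mathcal E$, we have the orthogonal sum
$\mathcal E=F_0\oplus(\mathcal E\cap\mathcal H_0)$. On the second summand
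$I(v,\pi v)=0$, so $I$ is positive definite there by \eqref{eq:key}. By
Proposition~\ref{thm:discrete}, $I$ is nondegenerate on $\mathcal E$, hence on
$\mathcal H$, and
\[
n_-(I\vert_{\mathcal E})=n_-(q_b)=(N-1)k+n_-(G(a)\vert_P)+\maslov(X,\ell_0).
\]

\emph{Second count.} Put $W=\mathcal S\cap\mathcal E$, so that
$\mathcal S=\mathcal S_0\oplus W$ is an orthogonal sum and
$n_+(I\vert_W)=n_+(I\vert_{\mathcal S})$. Evaluation at the interior nodes maps
$\mathcal S$ onto $\mathcal D_{t_1}\times\dots\times\mathcal D_{t_{N-1}}$ with
kernel $\mathcal S_0$, so $\dim W=(N-1)k$. The orthogonal space of $W$ in
$\mathcal E$ is $\mathcal S^\perp=\mathcal K$. Lemma~\ref{thm:algebra} gives
\[
n_-(I\vert_{\mathcal E})=n_-(I\vert_{\mathcal K})+(N-1)k-n_+(I\vert_{\mathcal S}).
\]

Comparing the two counts proves the finiteness and \eqref{eq:general}. Finally,
if $I\vert_{\mathcal S}$ is nondegenerate, then so is $I\vert_W$. In that case
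$\mathcal E=W\oplus\mathcal K$, and $\mathcal H=\mathcal S\oplus\mathcal K$.
\end{proof}

We arrive at \cite[Theorem~2.7.10]{PT1}, which we state with all its hypotheses.

\begin{teo}[Index Theorem]\label{thm:index}
Let $X$ be a symplectic differential system in $\R^n$, with $A$ and $B$ of class
$C^1$, $C$ continuous and $B$ invertible. Let $\ell_0$ be a Lagrangian initial
condition, and let $\mathcal D$ be a maximal negative distribution of class
$C^2$. Suppose that $B(a)^{-1}$ is nondegenerate on $P$, that $b$ is not focal
for $(X,\ell_0)$, and that the reduced system \eqref{eq:reduced} has no focal
instant in $\left]a,b\right]$. Then $I$ has finite index on $\mathcal K$, and
\[
n_-(I\vert_{\mathcal K})=n_-\big(B(a)^{-1}\vert_P\big)+\maslov(X,\ell_0).
\]
Moreover, $I$ is negative definite on $\mathcal S$, and
$\mathcal H=\mathcal K\oplus\mathcal S$.
\end{teo}
\begin{proof}
By Proposition~\ref{thm:count} and Lemma~\ref{thm:unwind}, it suffices to show
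that $I_\red$ is negative definite; we may assume $k>0$. Apply
Proposition~\ref{thm:count} to the reduced system itself. Its initial space $P$
is zero, and its Maslov index vanishes because it has no focal instant. Since
$\mathcal B$ is negative definite, its maximal negative distribution is $\R^k$.
Its space $\mathcal S$ is therefore the whole domain of $I_\red$, and its space
$\mathcal K$ is the kernel of $I_\red$, which is zero by the same proposition.
So \eqref{eq:general} reads $n_+(I_\red)=0$. Being negative semidefinite and
nondegenerate, $I_\red$ is negative definite by the Cauchy--Schwarz inequality.
\end{proof}

\section{Applications to Hamiltonian Systems}\label{sec:hamiltonian}

The geometric versions of the theorem follow by choosing a frame, as in
\cite[Section~3]{PT1}.

\subsection{Solutions in a symplectic manifold}
Let $(\mathcal M,\omega)$ be a symplectic manifold of dimension $2n$, with a
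smooth Lagrangian distribution $\mathfrak L$ and a Lagrangian submanifold
$\mathcal P$. Let $\varphi_{t,a}$ be the flow of a smooth time dependent
Hamiltonian $H$, and let $\Gamma:[a,b]\to\mathcal M$ be a trajectory with
$\Gamma(a)\in\mathcal P$. Choose a smooth family of symplectic isomorphisms
$\phi(t):\R^n\oplus\R^n\to T_{\Gamma(t)}\mathcal M$ taking $L_0$ to
$\mathfrak L_{\Gamma(t)}$, and set
\[
\Psi(t)=\phi(t)^{-1}\circ\mathrm d\varphi_{t,a}\circ\phi(a),\qquad
X=\Psi'\Psi^{-1},\qquad\ell_0=\phi(a)^{-1}(T_{\Gamma(a)}\mathcal P).
\]
The frame $\phi(t)$ identifies $\R^n$ with
$T_{\Gamma(t)}\mathcal M/\mathfrak L_{\Gamma(t)}$. Under this identification $B$
and $P$ are denoted by $H_{\mathfrak L}$ and $\mathcal P_0$. When
$H_{\mathfrak L}$ is nondegenerate, $\mathcal H$, $I$, $\mathcal S$ and
$\mathcal K$ are denoted by $\mathcal H_\Gamma$, $I_\Gamma$,
$\mathcal S_{\mathcal D}$ and $\mathcal K_{\mathcal D}$. The $\mathcal P$-focal
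points and the Maslov index $\maslov(\Gamma)$ are those of $(X,\ell_0)$. These
objects do not depend on $\phi$ (see \cite{PT1}), but one fixed frame is enough
for the following statement, which is \cite[Theorem~3.2.3]{PT1}.

\begin{teo}
Suppose that $H_{\mathfrak L}(t)$ is nondegenerate for all $t$, that
$H_{\mathfrak L}(a)^{-1}$ is nondegenerate on $\mathcal P_0$, and that
$\Gamma(b)$ is not $\mathcal P$-focal. Let $\mathcal D$ be a maximal negative
distribution along $\Gamma$ such that $I_\Gamma$ is negative definite on
$\mathcal S_{\mathcal D}$. Then
$\mathcal K_{\mathcal D}=\mathcal S_{\mathcal D}^\perp$,
$\mathcal H_\Gamma=\mathcal K_{\mathcal D}\oplus\mathcal S_{\mathcal D}$, and
\[
n_-(I_\Gamma\vert_{\mathcal K_{\mathcal D}})
=n_-\big(H_{\mathfrak L}(a)^{-1}\vert_{\mathcal P_0}\big)+\maslov(\Gamma).
\]
\end{teo}
\begin{proof}
Apply Lemma~\ref{thm:unwind} and Proposition~\ref{thm:count} to $(X,\ell_0)$.
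\end{proof}

\subsection{Semi-Riemannian geodesics}
Let $\gamma:[a,b]\to M$ be a geodesic of a semi-Riemannian manifold $(M,g)$ that
leaves a submanifold $\Sigma$ orthogonally. Suppose that $g$ is nondegenerate on
$P=T_{\gamma(a)}\Sigma$ and that $\gamma(b)$ is not a focal point of $\Sigma$.
In a parallel frame the Jacobi equation $v''=R(\gamma',v)\gamma'$ is the system
\eqref{eq:system} with $A=0$, $B=g^{-1}$ and
$C=g(R(\gamma',\cdot)\gamma',\cdot)$. If $S$ is the second fundamental form of
$\Sigma$ in the direction $\gamma'(a)$, then $I$ is the usual index form of
$\gamma$. For every maximal negative distribution along $\gamma$,
Proposition~\ref{thm:count} now gives the semi-Riemannian Morse Index Theorem of
\cite{PT2} for a fixed final endpoint:
\[
n_-(I\vert_{\mathcal K})-n_+(I\vert_{\mathcal S})
=n_-\big(g\vert_{T_{\gamma(a)}\Sigma}\big)+\maslov(\gamma).
\]
By Theorem~\ref{thm:index}, the term $n_+(I\vert_{\mathcal S})$ vanishes when
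the reduced system has no focal instant, which is the case treated in
\cite{PT1}.

\begin{thebibliography}{99}

\bibitem{Ar} V.\ I.\ Arnol'd, \emph{Characteristic Class Entering in
Quantization Conditions}, Funct.\ Anal.\ Appl.\ \textbf{1} (1967), 1--13.

\bibitem{BCZ} A.-S.\ Bonnet-Ben Dhia, P.\ Ciarlet Jr., C.\ M.\ Zw\"olf,
\emph{Time Harmonic Wave Diffraction Problems in Materials with Sign-Shifting
Coefficients}, J.\ Comput.\ Appl.\ Math.\ \textbf{234} (2010), 1912--1919.

\bibitem{CZ} C.\ Conley, E.\ Zehnder, \emph{Morse-type Index Theory for Flows and
Periodic Solutions for Hamiltonian Equations}, Comm.\ Pure Appl.\ Math.\
\textbf{37} (1984), 207--253.

\bibitem{Duis} J.\ J.\ Duistermaat, \emph{On the Morse Index in Variational
Calculus}, Adv.\ in Math.\ \textbf{21} (1976), 173--195.

\bibitem{GPP} R.\ Giamb\`o, P.\ Piccione, A.\ Portaluri, \emph{On the Maslov
Index of Lagrangian Paths that are not Transversal to the Maslov Cycle.
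Semi-Riemannian Index Theorems in the Degenerate Case}, arXiv:math/0306187.

\bibitem{GMPT} F.\ Giannoni, A.\ Masiello, P.\ Piccione, D.\ V.\ Tausk, \emph{A
Generalized Index Theorem for Morse--Sturm Systems and Applications to
semi-Riemannian Geometry}, Asian J.\ Math.\ \textbf{5} (2001);
arXiv:math/9908056.

\bibitem{Hel} A.\ D.\ Helfer, \emph{Conjugate Points on Spacelike Geodesics or
Pseudo-Self-Adjoint Morse--Sturm--Liouville Systems}, Pacific J.\ Math.\
\textbf{164}, n.\ 2 (1994).

\bibitem{Maz} M.\ Mazzucchelli, \emph{The Morse Index of Chaperon's Generating
Families}, arXiv:1507.08344.

\bibitem{M} J.\ Milnor, \emph{Morse Theory}, Princeton Univ.\ Press, Princeton,
1963.

\bibitem{MPP} M.\ Musso, J.\ Pejsachowicz, A.\ Portaluri, \emph{A Morse Index
Theorem for Perturbed Geodesics on semi-Riemannian Manifolds}, Topol.\ Methods
Nonlinear Anal.\ \textbf{25} (2005), 69--99; arXiv:math/0311147.

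\bibitem{PPT} P.\ Piccione, A.\ Portaluri, D.\ V.\ Tausk, \emph{Spectral Flow,
Maslov Index and Bifurcation of semi-Riemannian Geodesics}, Ann.\ Global Anal.\
Geom.\ \textbf{25} (2004), 121--149; arXiv:math/0211091.

\bibitem{PT1} P.\ Piccione, D.\ V.\ Tausk, \emph{An Index Theorem for non
Periodic Solutions of Hamiltonian Systems}, Proc.\ London Math.\ Soc.\ (3)
\textbf{83} (2001), 351--389; arXiv:math/9911047.

\bibitem{PT2} P.\ Piccione, D.\ V.\ Tausk, \emph{The Morse Index Theorem in
semi-Riemannian Geometry}, Topology \textbf{41} (2002), 1123--1159;
arXiv:math/0011090.

\bibitem{RS1} J.\ Robbin, D.\ Salamon, \emph{The Maslov Index for Paths},
Topology \textbf{32} (1993), 827--844.

\bibitem{RS2} J.\ Robbin, D.\ Salamon, \emph{Phase Functions and Path
Integrals}, in: Symplectic Geometry, London Math.\ Soc.\ Lecture Note Ser.\
\textbf{192}, Cambridge Univ.\ Press, 1993, 203--226.

\bibitem{Th} D.\ Th\'eret, \emph{A Lagrangian Camel}, Comment.\ Math.\ Helv.\
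\textbf{74} (1999), 591--614.

\bibitem{Vit} C.\ Viterbo, \emph{Intersection de sous-vari\'et\'es
lagrangiennes, fonctionnelles d'action et indice des syst\`emes hamiltoniens},
Bull.\ Soc.\ Math.\ France \textbf{115} (1987), 361--390.

\bibitem{Wat} N.\ Waterstraat, \emph{A $K$-theoretic Proof of the Morse Index
Theorem in semi-Riemannian Geometry}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{140}
(2012), 337--349.

\bibitem{Zhu} C.\ Zhu, \emph{A Generalized Morse Index Theorem},
arXiv:math/0504126.

\end{thebibliography}
\end{document}
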